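\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainresult}{Theorem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\title{Covering infinite digraphs by paths and circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a countable digraph of finite independence number $\alpha$ that is compactified by its ends and limit edges. We prove that its vertices can be partitioned by at most $\alpha$ topological paths in $|D|$. If $D$ is strongly connected, they can be covered by at most $\alpha$ topological circles.

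These results extend the theorems of Gallai and Milgram and of Bessy and Thomass\'e to infinite digraphs. For $\alpha=1$ they give Melcher's Hamiltonicity theorems for infinite tournaments. We also show that the paths may have to share an end, and that a theorem of Chen and Manalastas does not extend to $|D|$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Theorems about paths and cycles in finite graphs often survive the passage to infinite graphs only if paths and cycles are allowed to run through ends. This topological approach goes back to Diestel and K\"uhn~\cite{DK}. It has been particularly successful for Hamiltonicity, as in Georgakopoulos's extension of Fleischner's theorem~\cite{Geo}.

B\"urger and Melcher~\cite{I,II,III} developed a corresponding theory for digraphs, in which a digraph $D$, its ends and its limit edges form a space $|D|$. Melcher~\cite{Melcher} used it to extend the theorems of R\'edei~\cite{Redei} and Camion~\cite{Camion}. He proved that if $D$ is a countable tournament and $|D|$ is compact, then $|D|$ contains a Hamilton path, and that it contains a Hamilton circle if $D$ is also strongly connected.

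In the finite theory, these two theorems are the first cases of results about all digraphs. The \emph{independence number} $\alpha(D)$ is the supremum of the sizes of the sets of pairwise non-adjacent vertices of $D$, so tournaments have independence number~$1$. Gallai and Milgram~\cite{GM} proved that every finite digraph $D$ can be partitioned into at most $\alpha(D)$ paths. Bessy and Thomass\'e~\cite{BT}, settling a conjecture of Gallai from 1963, proved that the vertices of every non-trivial finite strongly connected digraph $D$ can be covered by at most $\alpha(D)$ cycles. In this paper we extend both results to $|D|$. To our knowledge, such extensions were known only for tournaments. (Jo\'o~\cite[Conjecture~7.2]{Joo} has proposed a different infinite version of the Gallai--Milgram theorem, for digraphs without infinite paths.)

We recall the notions needed for the statements. A digraph $D$ is \emph{solid} if deleting finitely many vertices always leaves only finitely many strong components. Every directed ray of a solid digraph has, for each finite vertex set $X$, a tail in one strong component of $D-X$. Rays for which these components agree for all $X$ form an \emph{end} $\omega$, and the component is denoted by $C(X,\omega)$. Given distinct ends $\omega$ and $\eta$, there is a \emph{limit edge} from $\omega$ to $\eta$ if $C(X,\omega)$ sends an edge to $C(X,\eta)$ whenever these components differ. There is a limit edge from a vertex $v$ to $\omega$ if $v$ has an out-neighbour in every $C(X,\omega)$, and one from $\omega$ to $v$ if $v$ has an in-neighbour in every $C(X,\omega)$.

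A \emph{topological path} is a continuous map $[0,1]\to|D|$ that runs along edges and limit edges only in their direction. It is a \emph{circle} if it identifies $0$ with $1$ and is injective otherwise. We also regard single points as injective topological paths. If finitely many topological paths cover the vertices of a digraph, then it is countable and solid, by the argument in~\cite[Section~1]{II}. So these two assumptions are unavoidable in our theorems.

\begin{customthm}{1}\label{intro1}
Every countable solid digraph of finite independence number $\alpha$ has a set of at most $\alpha$ injective topological paths such that every vertex lies on exactly one of them. One of the paths may be chosen to start at any given vertex that can reach all other vertices.
\end{customthm}

The usual proof of the Gallai--Milgram theorem reroutes the paths repeatedly. A limit of the resulting partitions can contain a path that returns to the same end many times. For tournaments, Melcher avoids this by following the order of a depth-first search. We use his idea, together with a counting argument which shows that the Gallai--Milgram bound remains valid when all back edges of the search are deleted, although their deletion can increase the independence number.

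The paths in Theorem~\ref{intro1} may share ends, and this cannot be avoided. Example~\ref{ex} is a strongly connected solid digraph with $\alpha=2$ whose vertices cannot be covered by any finite number of pairwise disjoint injective topological paths. In particular, it has no Hamilton path. So the theorem of Chen and Manalastas~\cite{CM}, that finite strongly connected digraphs with $\alpha=2$ have a Hamilton path, fails in $|D|$. Hence so does its extension by Thomass\'e~\cite{Tho} to partitions into $\alpha-1$ paths. The Bessy--Thomass\'e theorem, however, extends without loss.

\begin{customthm}{2}\label{intro2}
The vertices of every countably infinite, strongly connected, solid digraph of finite independence number $\alpha$ can be covered by at most $\alpha$ circles.
\end{customthm}

Both bounds are sharp for every $\alpha$. For Theorem~\ref{intro1}, take $\alpha$ disjoint countable strongly connected solid tournaments. For Theorem~\ref{intro2}, add a vertex joined in both directions to all others.

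Bessy and Thomass\'e derive their theorem from the existence of a coherent cyclic order. Their theorem can also be obtained from a result of Knuth~\cite{Knuth} by network flow duality; see Cameron and Edmonds~\cite{CE}, Seb\H{o}~\cite{Sebo}, and Erd\H{o}s, Frank and Kun~\cite{EFK}. We follow this approach, in the following form. Give the edges integer weights so that every cycle has positive weight and every edge lies on a cycle of weight~$1$. Then duality covers any finite vertex set by closed walks of total weight at most~$\alpha$.

In an infinite digraph, even cycles of weight $1$ can converge to a closed path that visits an end several times, and cutting such paths into circles destroys the bound. Our main task is therefore to construct weights for which every return to an end has positive weight.

Section~\ref{sec:prelim} collects the facts about $|D|$ that we need. We prove Theorem~\ref{intro1} in Section~\ref{sec:paths} and Theorem~\ref{intro2} in Section~\ref{sec:circles}. Neither proof uses the theorems of~\cite{Melcher}.

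\section{Preliminaries}\label{sec:prelim}

\noindent From now on $D=(V,E)$ is a countably infinite solid digraph with $\alpha:=\alpha(D)<\infty$. It has no loops or parallel edges, but may have cycles of length~$2$. Paths, walks, rays and cycles are directed. For $U\subseteq V$ we write $N^+(U)$ for the set of heads of the edges with tail in $U$, and define $N^-(U)$ dually.

For finite $X\subseteq V$, let $P_X$ be the partition of $V$ into the singletons of $X$ and the vertex sets of the strong components of $D-X$. We fix finite sets $X_0\subseteq X_1\subseteq\cdots$ with union~$V$.

We use the following properties of $|D|$ from~\cite[Sections~2--4]{II}. Every edge and limit edge is a copy of the unit interval. Every neighbourhood of an end $\omega$ includes, for some finite $X$, the component $C(X,\omega)$, the ends represented in it, and all limit edges between these vertices and ends. The subspace $K\subseteq|D|$ of all vertices and ends is the inverse limit of the finite sets $P_{X_n}$. Thus $K$ is compact, metrisable and totally disconnected, and $V$ is its dense set of isolated points.

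Call $U\subseteq V$ \emph{clopen} if it is a union of classes of some $P_X$. These are the traces on $V$ of the clopen subsets of $K$, and there are countably many of them. A set $S\subseteq V$ \emph{accumulates at} an end $\omega$ if $\omega$ lies in its closure. A clopen set that accumulates at $\omega$ includes some $C(X,\omega)$. We call such a set a \emph{neighbourhood} of $\omega$, and also say that $\omega$ \emph{lies in} it. A statement holds for all vertices \emph{near} $\omega$ if it holds throughout some neighbourhood of~$\omega$.

For $p,q\in K$ we write $p\to q$ if there is an edge or a limit edge from $p$ to $q$. Equivalently, $p\ne q$ and $(p,q)$ lies in the closure $\overline E$ of $E$ in $K\times K$. The points $p$ and $q$ are \emph{adjacent} if $p\to q$ or $q\to p$. For an end $\omega$ put
\[
A_\omega=\{v\in V:\omega\to v\},\qquad B_\omega=\{v\in V: v\to\omega\}.
\]
An end is \emph{minimal} in a set of ends if it receives no limit edge from that set.

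\begin{lemma}\label{lem:basic}
Let $\omega$ and $\eta$ be distinct ends.
\begin{enumerate}
\item Among any $\alpha+1$ points of $K$, two are adjacent.
\item All vertices near $\omega$ lie in $A_\omega\cup B_\omega$.
\item If $A_\omega$ accumulates at $\eta$, then $\omega\to\eta$. If $B_\omega$ does, then $\eta\to\omega$. At most one of these two limit edges exists.
\item Every non-empty closed set of ends has a minimal element.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Finitely many pairwise non-adjacent points have disjoint neighbourhoods with no edges between them. Pick a vertex from each.

(ii) A vertex outside $A_\omega\cup B_\omega$ is adjacent to no vertex near $\omega$. If such vertices accumulated at $\omega$, we could choose an infinite independent set of them greedily.

(iii) The first two claims hold because $\overline E$ is closed. The third holds because distinct strong components of $D-X$ cannot send edges to each other in both directions.

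(iv) Let $\Psi$ be the set. Put $C_{-1}=V$. Among the strong components of $D-X_n$ inside $C_{n-1}$ in which an end from $\Psi$ lies, let $C_n$ be one that receives no edge from the others. The $C_n$ determine an end, which belongs to $\Psi$ as $\Psi$ is closed. Any other end from $\Psi$ fails to lie in some first $C_n$, and so sends no limit edge to this end.
\end{proof}

We obtain topological paths from ordered sets. An order on a space $Y$ is \emph{closed} if it is closed as a subset of $Y\times Y$.

\begin{lemma}\label{lem:chain}
Let $L$ be a compact metrisable space with a closed linear order and at least two points. Let $\pi\colon L\to K$ be continuous and injective, except that it may identify the least and the greatest point. Suppose that $\pi(a)\to\pi(b)$ whenever $b$ is the successor of $a$. Then there is a topological path that meets $K$ exactly in $\pi(L)$, in the order of $L$. It is injective if $\pi$ is, and a circle otherwise.
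\end{lemma}

\begin{proof}
The topology of $L$ is its order topology, and $L$ is totally disconnected because $K$ is. So any two points of $L$ are separated by a clopen final segment. There are only countably many such segments, and a weighted sum of their indicator functions embeds $L$ in the reals. We may thus view $L$ as a closed subset of $[0,1]$ that contains $0$ and $1$. Extend $\pi$ to each gap $(a,b)$ of $L$ by running along the edge or limit edge from $\pi(a)$ to $\pi(b)$.

We only have to check continuity at $t\in L$ from a side on which $t$ is a limit of points of $L$. Then $\pi(t)$ is an end $\omega$. Given $X$, there is a $t'\in L$ on that side such that all points of $L$ between $t$ and $t'$ are mapped to the closure of $C(X,\omega)$ in $K$. The gaps between $t$ and $t'$ are then mapped to edges and limit edges between points of this closure. This proves continuity.
\end{proof}

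Subsets $W_n$ of a separable metric space \emph{converge} to $W$ if every neighbourhood of a point of $W$ meets all but finitely many $W_n$, while every other point has a neighbourhood that meets only finitely many. The limit is closed, possibly empty, and every sequence of subsets has a convergent subsequence~\cite[\S29]{Kur}.

\begin{lemma}\label{lem:limit}
Let $Y$ be $K$ or $K\times\Z$, with projection $\pi\colon Y\to K$. Let $\le$ be a closed partial order on $Y$ such that, for every compact set, the points lying between two of its points are confined to a compact set. Let $W_n$ be chains whose bounded intervals are finite and whose consecutive elements $a<b$ satisfy $(\pi(a),\pi(b))\in E$. If the $W_n$ converge to $W$, then $W$ is a closed chain whose consecutive elements $a<b$ satisfy $(\pi(a),\pi(b))\in\overline E$.
\end{lemma}

\begin{proof}
Given $a,b\in W$, choose $a_n,b_n\in W_n$ converging to them. As the order is closed, $a$ and $b$ are comparable. Suppose that $b$ is the successor of $a$ in $W$. Then $a_n<b_n$ for large $n$. The sets $W_n\cap[a_n,b_n]$ lie in a common compact set, and can accumulate only at $W\cap[a,b]=\{a,b\}$. Given disjoint neighbourhoods of $a$ and $b$, these sets therefore eventually lie in their union. So some element of $W_n$ in the first neighbourhood has its successor in the second.
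\end{proof}

Finally, let $T$ be a spanning arborescence of a digraph, with tree-order $\le_T$. Add to $T$ an edge $uv$ whenever $u$ and $v$ are incomparable and the digraph has an edge from the up-closure of $u$ to that of $v$. If the result is acyclic, then $T$ is \emph{normal}, and reachability in this acyclic digraph is the \emph{normal order} $\trianglelefteq$ of $T$. The following is a special case of~\cite[Theorem~3]{III}.

\begin{lemma}\label{lem:nsa}
If a vertex of a countable digraph can reach all other vertices, then it is the root of a normal spanning arborescence.
\end{lemma}

\section{Path partitions}\label{sec:paths}

\noindent We prove Theorem~\ref{intro1} in a slightly stronger form, and then show that its paths cannot be made disjoint at the ends.

\begin{mainresult}
There are a closed linear order on $K$ and at most $\alpha$ injective topological paths, each increasing in this order, such that every vertex lies on exactly one of the paths. If $r\in V$ can reach every vertex, then $r$ can be made the least point of the order.
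\end{mainresult}

\begin{proof}
Add a new vertex $r^*$ that sends an edge to $r$, if $r$ is given, and otherwise to every vertex. By Lemma~\ref{lem:nsa}, the new digraph has a normal spanning arborescence $T$ rooted at $r^*$. We may assume that each $X_n\cup\{r^*\}$ is down-closed in $T$. Obtain $D'$ from $D$ by deleting all \emph{back edges}, the edges $uv$ with $v<_Tu$.

We first show that contracting the classes of $P_{X_n}$ in $D'$ gives an acyclic digraph. For $v\in X_n$ put $\bar v=v$. For other $v\in V$, let $\bar v$ be the least vertex $\le_T v$ outside $X_n\cup\{r^*\}$. Consider an edge $uv$ of $D$. If $\bar v<_T\bar u$, then $v=\bar v\in X_n$ and $uv$ is a back edge. In all other cases $\bar u\trianglelefteq\bar v$. In particular, this holds for all edges of $D-X_n$, so $v\mapsto\bar v$ is constant on the classes of $P_{X_n}$. It also holds for all edges of $D'$, so the map is constant on any cycle of the contracted digraph. Such a cycle would avoid $X_n$ and run through distinct strong components of $D-X_n$, which is impossible.

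Hence each $P_{X_n}$ has a linear order in which the edges of $D'$ between distinct classes increase. We make these orders compatible recursively, by comparing two classes of $P_{X_{n+1}}$ first according to the classes of $P_{X_n}$ that include them. In the inverse limit we get a closed linear order on $K$ in which all edges of $D'$ increase. If $r$ is given, it reaches every vertex in $D'$, so it is the least point.

Next we partition the finite acyclic digraph $H=D'[X_n]$ into at most $\alpha$ paths. The edge sets of the path partitions of $H$ are the matchings in the bipartite graph that joins a first copy of $u$ to a second copy of $v$ for each edge $uv$ of $H$. By the defect form of Hall's theorem~\cite[Chapter~16]{Sch}, there are a set $Y\subseteq X_n$ and a partition of $H$ into $|Y|-|N|$ paths, where $N=N^+_H(Y)$.

Let $I$ be the set of $\le_T$-maximal elements of $S=Y\setminus N$. No edge of $H$ joins two vertices of $S$, and no back edge joins two vertices of $I$. So $I$ is independent in $D$. For $s\in S\setminus I$, follow $T$ from $s$ to a greater element $s'$ of $S$. This path lies in $H$, and the parent of $s'$ is not in $Y$. Let $f(s)$ be the first vertex of the path outside $Y$. Then $f(s)\in N\setminus Y$. The map $f$ is injective: if $f(s_1)=f(s_2)$ with $s_1<_Ts_2$, then the parent of $s_2$ is in $Y$, contrary to $s_2\notin N$. Therefore
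\[
|Y|-|N|=|S|-|N\setminus Y|\le|I|\le\alpha .
\]

Let $W^1_n,\dots,W^\alpha_n$ be the vertex sets of these paths, some of them possibly empty. Pass to a subsequence on which they converge to sets $W^1,\dots,W^\alpha\subseteq K$. Since vertices are isolated in $K$, each vertex lies in exactly one $W^i$. By Lemmas~\ref{lem:limit} and~\ref{lem:chain}, the non-empty sets $W^i$ define the required paths.
\end{proof}

For our example, take vertices $z_n,a_n,b_n$ of \emph{level} $n$ for all $n\in\N$, and the following edges:
\begin{itemize}
\item $uv$ for all distinct $u,v\in\{z_n,a_n:n\in\N\}$ such that the level of $v$ is at most that of $u$;
\item $z_nz_{n+1}$ for all $n$, and $b_nb_m$ for all $m<n$;
\item $z_nb_n$ and $b_nz_n$ for all even $n$.
\end{itemize}

\begin{example}\label{ex}
This digraph is strongly connected and solid, and has independence number~$2$. No finite set of pairwise disjoint injective topological paths covers its vertices.
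\end{example}

\begin{proof}
For even $n$, the vertices of level at least $n$ induce a strongly connected digraph. So the digraph is strongly connected and solid, and has a single end $\omega$. The $b_n$ are pairwise adjacent, and so are the other vertices, while $a_0$ and $b_0$ are not adjacent. Hence $\alpha=2$.

Suppose that there is such a set of paths. A path that avoids $\omega$ has only finitely many vertices. So one path $P$ contains $\omega$ and all but finitely many vertices. Its vertices before $\omega$ form a finite path or a ray, and those after $\omega$ form a finite path or a reverse ray.

Say that an edge \emph{descends at} $n$ if it runs from a level greater than $n$ to a level at most $n$. The only edge crossing in the other direction is $z_nz_{n+1}$. For large $n$, a ray ascends once more than it descends, and a reverse ray descends once more than it ascends. So $P$ descends at $n$ at most twice, and if it does so twice, it uses $z_nz_{n+1}$.

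Suppose that $P$ uses $b_nz_n$ for some large even $n$. Then it enters both $b_n$ and $b_{n-1}$ by edges that descend at $n$. It therefore uses $z_nz_{n+1}$, and so it also enters $a_n$ by an edge that descends at $n$, a contradiction.

Thus, for large $n$, the vertex after $b_n$ on $P$ is some $b_m$ with $m<n$. Consequently a ray in $P$ contains only finitely many $b_n$. So $P$ has a reverse ray that contains almost all $b_n$, and hence only finitely many other vertices. Then $P$ must have a ray that contains almost all $a_n$. But this ray uses $z_nz_{n+1}$ for all large $n$, so it contains only finitely many $a_n$.
\end{proof}

\section{Circle covers}\label{sec:circles}

\noindent Throughout this section $D$ is strongly connected. A weighting $w\colon E\to\Z$ is \emph{coherent} if every cycle has weight at least $1$ and every edge lies on a cycle of weight~$1$. Write $d(u,v)$ for the least weight of a walk from $u$ to $v$. If $w$ is coherent, then $d(u,v)+d(v,u)\ge1$ for distinct vertices $u,v$, with equality if they are adjacent. Most of our work goes into the following proposition.

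\begin{proposition}\label{prop}
There is a coherent weighting of $D$ with the following properties.
\begin{enumerate}
\item For every finite $X\subseteq V$ there are a finite partition $\cQ$ of $V$ into clopen sets, refining $P_X$, and a function $\delta\colon\cQ^2\to\Z$ such that
\[
\delta(Q_1,Q_2)+\dots+\delta(Q_{k-1},Q_k)+\delta(Q_k,Q_1)\ge1
\]
whenever the $Q_i$ are not all equal, and such that $d(u,v)=\delta(Q,Q')$ whenever $u\in Q$ and $v\in Q'$ are adjacent and lie in distinct classes of $P_X$.
\item Every end has a neighbourhood in which $d(u,v)\ge0$ for all $u,v$.
\end{enumerate}
\end{proposition}

We shall approximate this weighting by weightings of finite contraction minors of $D$. A short walk in such a minor need not correspond to a short walk in $D$. We therefore begin by ordering the neighbourhoods of ends so that they can be crossed at no cost.

\medskip
\noindent\textbf{Fans.}
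Suppose that a set of vertices is partitioned into linearly ordered \emph{cells}. An edge between distinct cells is \emph{forward} or \emph{backward}, according to this order. A \emph{forward path} is a path in this set, possibly trivial, all of whose edges are forward.

A \emph{fan} at an end $\omega$ is a neighbourhood of $\omega$ partitioned into clopen cells. We require that no cell accumulates at $\omega$, that every neighbourhood of $\omega$ includes all but finitely many cells, and that the cells are ordered as
\[
L_1<L_2<\cdots\quad\cdots<R_2<R_1 .
\]
The $L_i$ are the \emph{left} cells and the $R_i$ the \emph{right} cells. One of the two sequences may be finite or empty. Deleting finitely many cells from the beginning and the end of this order leaves a fan, which we call a \emph{core}. The deleted cells are the \emph{outer} cells. Every neighbourhood of $\omega$ includes a core.

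Let $\cS$ be the countable Boolean algebra of subsets of $V$ generated by the sets $U$, $N^+(U)$ and $N^-(U)$ with $U$ clopen. A fan at $\omega$ is \emph{regular} if the following hold for every $S\in\cS$.
\begin{itemize}
\item[(F1)] If $S$ accumulates at $\omega$ or meets a left cell, then every vertex near $\omega$ can be reached from $S$ by a forward path.
\item[(F2)] If $S$ accumulates at $\omega$ or meets a right cell, then every vertex near $\omega$ can reach $S$ by a forward path.
\end{itemize}
A core of a regular fan is regular: apply (F1) and (F2) to the intersection of $S$ with the core.

\begin{lemma}\label{lem:fan}
Let $M$ be a neighbourhood of an end $\omega$, and let $S_0\in\cS$ accumulate at $\omega$. Then $M$ includes a regular fan at $\omega$ all of whose vertices can be reached from $S_0$ by forward paths.
\end{lemma}

\begin{proof}
Write $A=A_\omega$ and $B=B_\omega$. Shrink $M$ so that $M\subseteq A\cup B$, and so that $M$ avoids $A$ or $B$ if that set does not accumulate at $\omega$. Call a set \emph{large} if it accumulates at $\omega$ and belongs to the countable Boolean algebra generated by $\cS$, $A$ and $B$.

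We construct a ray $x_1x_2\dots$ in $M$ if $B$ is large, and a reverse ray $\dots y_2y_1$ in $M$ if $A$ is large. They will be disjoint, accumulate only at $\omega$, and together cover $A\cap B\cap M$. Each of them will meet every large set infinitely often.

Suppose that a finite part of the ray has been built and ends in $b\in B$. Let $S$ be large, and let $N=C(X,\omega)\subseteq M$ avoid all vertices used so far. Pick $s\in S\cap N$. If $s\in B$, continue from $b$ through $N$ to $s$. Otherwise $s\in A$. Take a path $P$ in $N$ from $s$ to $B$, and a set $N'=C(X',\omega)\subseteq N$ disjoint from $P$. As $N'$ contains an out-neighbour of $b$ and an in-neighbour of $s$, we can continue from $b$ through $N'$ to $s$, and then along $P$. In both cases the ray has met $S$ and again ends in $B$. In the same way we can continue through $N$ to any unused vertex of $A\cap B\cap M$. The reverse ray is extended dually. Perform these steps in turn, for every large set infinitely often and with $N$ shrinking to $\omega$. By Lemma~\ref{lem:basic}(iii), the set $A\cap B$ accumulates at no end other than $\omega$. So the rays have the stated properties.

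Let $M=M_1\supseteq M_2\supseteq\cdots$ be a neighbourhood base of $\omega$. The vertices of $M_j\setminus M_{j+1}$ that are not on the rays split into sets $B_j\subseteq B\setminus A$ and $A_j\subseteq A\setminus B$. These are clopen by Lemma~\ref{lem:basic}(iii). Omitting whatever is empty or undefined, we obtain a fan
\[
\{x_1\}<B_1<\{x_2\}<B_2<\cdots\quad\cdots<A_2<\{y_2\}<A_1<\{y_1\}.
\]
By symmetry, regularity will follow once we have proved (F1).

If $B$ is not large, then there are no left cells and $M\subseteq A$. For $v\in M$ and large $S$, the reverse ray meets both $S$ and $N^-(\{v\})$ infinitely often. So $v$ can be reached from $S$ by a forward path. This proves (F1) and the claim about $S_0$.

Now let $B$ be large, and fix $k$. We claim that forward paths from $x_k$, with all inner vertices on the rays, reach all but finitely many cells entirely, including all right cells. A vertex of $A$ has in-neighbours $x_i$ with $i$ arbitrarily large. Every vertex in a right cell lies in $A$, or is preceded on the reverse ray by a vertex of $A$. This deals with the right cells. For the $B_j$, let $J$ be a maximal independent subset of $\{x_i:i\ge k\}\setminus A$. It is finite. The set of vertices outside $A\cup J$ that have no neighbour in $J$ contains no $x_i$ with $i\ge k$. So it is not large, and thus does not accumulate at $\omega$. Also, no vertex near $\omega$ sends an edge to $J$, since $J\cap A=\emptyset$. Hence, for large $j$, every vertex of $B_j$ has an in-neighbour in $J$, and $J$ precedes $B_j$. This proves the claim.

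Every large set contains some $x_k$, and every vertex of $B_j$ has an out-neighbour $x_k$ with $k>j$. So (F1) follows. Finally, choose $x_k\in S_0$ and discard the finitely many cells that are not entirely reached from $x_k$ by the paths above. Of the rays, this removes only $x_1,\dots,x_{k-1}$, so the proofs of (F1) and (F2) are unaffected.
\end{proof}

The next lemma shows that finitely many fans suffice to reach a whole clopen set around a given set $S$.

\begin{lemma}\label{lem:split}
Let $C$ be clopen, and let $S\in\cS$ be a subset of $C$. Then $C$ has an ordered partition $C^-<Q_1<\dots<Q_m<C^+$, where $C^-$ and $C^+$ are clopen cells, possibly empty, and the $Q_i$ are regular fans, such that $S\cap C^-=\emptyset$ and every vertex of $C\setminus C^-$ can be reached from $S$ by a forward path.
\end{lemma}

\begin{proof}
Put $V_0=V$. As long as there are ends at which both $S$ and $V_{i-1}$ accumulate, let $\omega_i$ be minimal among these ends, and put $V_i=V_{i-1}\setminus(A_{\omega_i}\cup B_{\omega_i})$. The $\omega_i$ are distinct by Lemma~\ref{lem:basic}(ii). If $\omega_1,\dots,\omega_m$ are defined, we can choose $v_m,\dots,v_1$ in this order, with $v_i\in V_{i-1}$ so close to $\omega_i$ that it is distinct from and non-adjacent to $v_{i+1},\dots,v_m\in V_i$. So the process stops after some $m\le\alpha$ steps.

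Let $\eta\notin\{\omega_1,\dots,\omega_m\}$ be an end at which $S$ accumulates. Then $V_m$ does not accumulate at $\eta$. Nor does any $V_{i-1}\cap B_{\omega_i}$, by Lemma~\ref{lem:basic}(iii) and the minimality of $\omega_i$. So all vertices near $\eta$ lie in $A^*=\bigcup_iA_{\omega_i}$.

By Lemma~\ref{lem:fan}, there are disjoint regular fans $Q_i\subseteq C$ at the $\omega_i$ whose vertices can all be reached from $S$ by forward paths. By compactness, $S\setminus\bigcup_iQ_i$ is included in a clopen set $C^+\subseteq C\setminus\bigcup_iQ_i$ with $C^+\subseteq S\cup A^*$. Every vertex of $A^*$ has an in-neighbour in some $Q_i$. Let $C^-$ be the rest of $C$.
\end{proof}

An end is a \emph{source} if it receives no limit edge, and a \emph{sink} if it sends none. By Lemma~\ref{lem:basic}(i) and~(ii), there are only finitely many sources and sinks, and no end is both. These ends need fans of a different kind.

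\begin{lemma}\label{lem:source}
Every neighbourhood $M$ of a source $\omega$ includes a fan at $\omega$ whose left cells are the vertices of a ray $z_1z_2\dots$, in this order, and which has the following properties.
\begin{enumerate}
\item Every $z_i$ can reach every vertex in a right cell by a forward path.
\item For some $t$, every vertex near $\omega$ can reach $z_t$ by a walk whose edges are forward except for at most one backward edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M$ is of the form $C(X,\omega)$ and that $M\subseteq A_\omega$. Let $Z=z_1z_2\dots$ be a ray in $M$ that represents $\omega$, and let $J$ be a maximal independent subset of $M$. As $\omega$ is a source, all vertices near $\omega$ send an edge to $J$. For each vertex of $J$, choose a shortest path in $M$ from it to $Z$. Let $Y$ be the finite set of vertices outside $Z$ on these paths, ordered by decreasing distance to $Z$ in $D[M]$.

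Next choose disjoint paths $P_1,P_2,\dots$ in $M\setminus Y$, each meeting $Z$ exactly in its first vertex, such that for every $v\in M$ infinitely many of them end in $N^-(\{v\})$. This can be done with the $P_j$ in sets $C(X,\omega)$ that shrink to $\omega$, since each such set meets both $Z$ and $N^-(\{v\})$.

Let $M=M_1\supseteq M_2\supseteq\cdots$ be a neighbourhood base of $\omega$. Let $A_j$ be the clopen set of vertices of $M_j\setminus M_{j+1}$ outside $Z$, $Y$ and all the $P_i$. The right cells are given by
\[
\cdots<A_2<P_2-Z<A_1<P_1-Z<Y,
\]
where $Y$ and the paths $P_j-Z$ are split into singletons in their own order. The paths $P_j$ with large $j$ give (i). For (ii), go to $J$ and then forward through $Y$ to $Z$. Only the edge entering $Z$ can be backward. It ends in one of finitely many vertices, and from there we follow $Z$ to a fixed $z_t$.
\end{proof}

\medskip
\noindent\textbf{Partial weightings.}
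A \emph{state} consists of a partition of $V$ into finitely many clopen \emph{pieces}, together with integer weights $w$ on some of the edges. Each piece is a fan or a single cell; in the second case it is \emph{plain}. The weighted edges are those that join distinct cells. We require the following.
\begin{itemize}
\item[(W1)] Inside a fan, forward edges have weight $0$ and backward edges weight $1$.
\item[(W2)] All edges from one piece to another given piece have the same weight.
\item[(W3)] Every cycle has weight at least $1$ in the \emph{quotient}, the finite loopless digraph obtained by contracting the pieces.
\end{itemize}
In a state, walks may use weighted edges only. Every non-trivial closed walk has weight at least $1$, by (W1) and (W3). Let $d(u,v)$ be the least weight of a walk from $u$ to $v$, or $\infty$ if there is none. Let $\delta(u,v)$ be the least weight of a walk in the quotient from the piece of $u$ to that of $v$. Clearly $\delta\le d$.

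We change states by two operations.
\begin{itemize}
\item A \emph{refinement} replaces a plain piece by a finite ordered partition into plain pieces and regular fans, or it replaces a fan by a core and its outer cells, in their order. Newly weighted edges get weight $0$ if they are forward and weight $1$ if they are backward.
\item A \emph{reduction} lowers the common weight of the edges from one piece to another, subject to (W3).
\end{itemize}
Refinements preserve (W1)--(W3) and do not decrease $\delta$. Neither operation increases $d$. An edge is \emph{tight} if it lies on a cycle of weight $1$. Since weights never increase and cycles keep positive weight, a tight edge stays tight and keeps its weight.

We now define the initial state. Choose disjoint fans at all sources and sinks, by Lemma~\ref{lem:source} and its dual, and let the remaining vertices form a plain piece. Order these pieces arbitrarily, and give forward and backward edges weights $0$ and $1$. The fan at a source has a core $M'$, not containing $z_t$, such that
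\begin{equation}\label{eq:source}
d(z_t,v)\le0\quad\text{and}\quad d(v,z_t)\le1\qquad\text{for all }v\in M'.
\end{equation}
Refine the fan to a core $Q\subseteq M'$ with $N^-(Q)\subseteq M'$. This is possible, since otherwise compactness would give a limit edge into the source. Treat the sinks dually.

From now on we consider only states obtained from this initial state by finitely many operations. In each of them \eqref{eq:source} holds, and the sources and sinks are the ends of fans that we call \emph{source fans} and \emph{sink fans}. All other fans are regular.

\begin{lemma}\label{lem:exit}
If an edge $uv$ enters a source fan $Q$, then $d(u,v')\le w(uv)$ for all $v'\in Q$. Dually, if $uv$ leaves a sink fan $Q$, then $d(u',v)\le w(uv)$ for all $u'\in Q$.
\end{lemma}

\begin{proof}
Let $Q$ be a source fan. Then $u\in M'\setminus Q$, and by~\eqref{eq:source} we have $d\le1$ on $M'\times M'$. If $u$ is some $z_i$, then $d(u,v')\le0$ by Lemma~\ref{lem:source}(i), and $w(uv)\ge1-d(v,u)\ge0$. Otherwise $u$ lies in a right cell of the original fan. As $Q$ contains some $z_i$, we have $\delta(v,u)\le d(z_i,u)\le0$. So (W3) gives $w(uv)\ge1\ge d(u,v')$.
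\end{proof}

We can now make distances in the quotient agree with distances in $D$. The proof is a version of Dijkstra's algorithm in which pieces are refined as they are reached.

\begin{lemma}\label{lem:realise}
Given a state and a vertex $x$, finitely many refinements yield a state in which $d(x,v)=\delta(x,v)$ for all $v$ outside the sink fans. Dually, we can achieve $d(v,x)=\delta(v,x)$ for all $v$ outside the source fans. These equalities persist under further refinements.
\end{lemma}

\begin{proof}
The last claim holds because refinements neither increase $d$ nor decrease $\delta$. By symmetry it suffices to prove the first.

Refine so that $\{x\}$ is a piece, and let $\varphi=\delta(x,\cdot)$ in the resulting state. For this proof, replace each weight $w(uv)$ by $w(uv)+\varphi(u)-\varphi(v)$. This leaves the weights inside pieces unchanged and preserves Lemma~\ref{lem:exit}. In every further refinement it changes $d(x,v)$ and $\delta(x,v)$ by the same amount. So we may assume that all weights lie in $\{0,\dots,c\}$ for some $c\ge1$, and this remains true under refinement.

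We assign labels $\ell$ to pieces, and thereby to their vertices, starting with $\ell(x)=0$. Labelled pieces are not refined again. We maintain the following condition.
\begin{itemize}
\item[(L)] The inequality $d(x,u)\le\ell(u)$ holds for some vertex $u$ of each labelled piece, and for all its vertices unless it is a sink fan.
\end{itemize}
By Lemma~\ref{lem:exit}, this implies $d(x,v)\le\ell(u)+w(uv)$ for every edge $uv$ that leaves a labelled piece.

The label $k$ is assigned in round $k=0,1,\dots$. At the start of the round, list the unlabelled pieces so that all edges of weight $0$ between two of them run from an earlier to a later piece. This is possible by (W3). Treat the pieces in this order. When it is the turn of a piece $Q$, its \emph{entry set} $S$ consists of the heads in $Q$ of the edges $uv$ with $u$ labelled and $\ell(u)+w(uv)\le k$. By (W2), we have $S=Q\cap N^+(U)$ for a clopen set $U$ disjoint from $Q$. Thus $S\in\cS$, and $d(x,s)\le k$ for all $s\in S$. If $S$ is empty we do nothing. Otherwise there are three cases.
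\begin{enumerate}[label=(\alph*)]
\item If $Q$ is plain, refine it by Lemma~\ref{lem:split} and label all new pieces except $C^-$.
\item If $Q$ is a sink fan, label it.
\item Let $Q$ be any other fan, at $\omega$ say. Suppose first that $S$ accumulates at $\omega$ or meets a left cell. Then forward paths from $S$ reach all of some core $Q'$. This follows from (F1) if $Q$ is regular. If $\omega$ is a source, then $S$ cannot accumulate at $\omega$, and it follows from Lemma~\ref{lem:source}(i). Refine $Q$ to $Q'$ and its outer cells, and label $Q'$. In the remaining case, refine $Q$ to a core $Q'$ that avoids $S$ and includes all left cells, and leave $Q'$ unlabelled. In both cases, go on to treat the outer cells from left to right as in (a), each with its entry set at its own turn.
\end{enumerate}
These steps maintain (L), and they label all of $S$. We claim that after round $k$,
\begin{equation}\label{eq:round}
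\ell(u)+w(uv)>k\quad\text{for every edge $uv$ with $u$ labelled and $v$ unlabelled.}
\end{equation}
Suppose that $uv$ violates this, and let $Q$ be the listed piece that contains $v$. As $v$ was not in the entry set of $Q$, the vertex $u$ was still unlabelled when the turn of $Q$ began. So $\ell(u)=k$ and $w(uv)=0$. By the choice of the list, $u\in Q$, and so $uv$ is a forward edge in the refinement of $Q$. In case (a) this is impossible, since $C^-$ comes first, and in case (b) the vertex $v$ would be labelled. In case (c) we have $v\notin Q'$, because $Q'$ is labelled or comes first. So $v$ lies in an outer cell, and as in (a), the vertex $u$ does not lie in the same outer cell. But then $u$ was labelled before the turn of that cell, so $v$ was in its entry set. This contradiction proves~\eqref{eq:round}.

Let $U_k$ be the clopen set of vertices that are labelled after round $k$. By~\eqref{eq:round} we have $N^+(U_k)\subseteq U_{k+c}$, so every vertex is eventually labelled. Suppose that some ends lie in no $U_k$. These ends form a closed set; let $\omega$ be minimal in it. If $p\to\omega$ for some $p\in K$, then $p$ lies in some $U_k$. Then $U_{k+c}\supseteq N^+(U_k)$ accumulates at $\omega$, a contradiction. So $\omega$ is a source. Its fan at the start of round $0$ contains a vertex $z_i$, which lies in some $U_k$. The edges $z_jz_{j+1}$ with $j\ge i$ have weight $0$, so by~\eqref{eq:round} all these $z_j$ lie in $U_k$. Again $U_k$ accumulates at $\omega$, a contradiction.

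By compactness, then, $U_k=V$ for some $k$, and we stop. By~\eqref{eq:round}, every edge $uv$ between distinct pieces satisfies $\ell(v)\le\ell(u)+w(uv)$. Hence $\ell(v)\le\delta(x,v)\le d(x,v)$ for all $v$. Together with (L), this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $X\subseteq V$ be finite, let $C$ and $C'$ be distinct classes of $P_X$, and let $F$ be the set of edges from $C$ to $C'$. Finitely many operations turn any state into one whose pieces refine $P_X$ and in which all edges of $F$ are tight.
\end{lemma}

\begin{proof}
The tails of the edges in $F$ do not accumulate at a sink, since otherwise compactness would give a limit edge from that sink to a point lying in $C'$. Dually, their heads do not accumulate at a source. So we can refine until the pieces refine $P_X$, no sink fan contains such a tail, and no source fan contains such a head. By Lemma~\ref{lem:realise}, we may further assume that
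\begin{equation}\label{eq:real}
d(x,u)=\delta(x,u)\quad\text{and}\quad d(v,x)=\delta(v,x)\qquad\text{for all $x\in X$ and $uv\in F$.}
\end{equation}
In what follows, $d$ and $\delta$ refer to this state.

Now take the edges of the quotient that come from $F$ one after another, and reduce the weight of each as far as (W3) allows. As the quotient is strongly connected, each of them then lies on a cycle of weight $1$ in the quotient. Given $u_1v_1\in F$, consider such a cycle through the corresponding edge. Represent the edges of this cycle that come from $F$, in their cyclic order, by $u_1v_1,\dots,u_kv_k\in F$, and put $u_{k+1}=u_1$.

The segment of the cycle from the piece of $v_i$ to that of $u_{i+1}$ leads from $C'$ to $C$. It contains a piece $\{x\}$ with $x\in X$, since otherwise $C$ and $C'$ would be distinct strong components of $D-X$ that can reach each other in $D-X$. No weight on this segment has been changed. So by~\eqref{eq:real} its weight is at least
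\[
\delta(v_i,x)+\delta(x,u_{i+1})=d(v_i,x)+d(x,u_{i+1}).
\]
Hence $D$ has a walk from $v_i$ to $u_{i+1}$ whose weight is at most that of the segment. Together with the edges $u_iv_i$, these walks form a closed walk of weight at most $1$ through $u_1v_1$. As all cycles have positive weight, this is a cycle of weight $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Start with the initial state. For $n=0,1,\dots$ in turn, first refine so that the pieces refine $P_{X_n}$. Then apply Lemma~\ref{lem:bundle} to all ordered pairs of distinct classes of $P_{X_n}$. Finally apply both parts of Lemma~\ref{lem:realise} to every $x\in X_n$. Denote the distance functions of the resulting state by $d_n$ and $\delta_n$. Every edge is eventually tight, and its weight is constant from then on. These final weights form a coherent weighting, whose distance function $d$ satisfies $d\le d_n$ for all $n$.

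For (i), choose $n$ with $X\subseteq X_n$, let $\cQ$ be the set of pieces after step $n$, and let $\delta$ be given by $\delta_n$. The inequality for cyclic sequences follows from (W3). Adjacent vertices $u,v$ in distinct classes of $P_X$ are joined by a tight edge, so $d_n(u,v)+d_n(v,u)=1$. Both $d$ and $\delta_n$ are at most $d_n$, and for both of them the corresponding sum is at least $1$. Hence $d(u,v)=d_n(u,v)=\delta_n(u,v)$.

For (ii), it suffices to find, for a given end $\omega$, a vertex $y$ such that $d(y,u)+d(v,y)\le1$ for all $u,v$ near $\omega$. Indeed, we have $d(y,u)+d(u,v)+d(v,y)\ge1$ whenever $u\ne y$. For sources and sinks, \eqref{eq:source} and its dual provide $y$. For any other end $\omega$, let $y$ be a vertex adjacent to $\omega$. Choose $n$ so that $X_n$ contains $y$ and separates $\omega$ from all sources and sinks. The piece $Q$ in which $\omega$ lies after step $n$ is disjoint from the source and sink fans used in the applications of Lemma~\ref{lem:realise} at the end of that step. So $d_n(y,\cdot)$ and $d_n(\cdot,y)$ are constant on $Q$. Their sum is $1$, because $Q$ contains a neighbour of $y$ and all edges at $y$ are tight.
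\end{proof}

\medskip
\noindent\textbf{From weights to circles.}
Theorem~\ref{intro2} is the case $U=V$ of the following statement.

\begin{mainresult}
Every non-empty set $U\subseteq V$ can be covered by at most $\alpha(D[U])$ circles.
\end{mainresult}

\begin{proof}
Fix a weighting $w$ as in Proposition~\ref{prop}. We first use it to define a closed order on $K\times\Z$.

Let $p,q\in K$ be adjacent. By Proposition~\ref{prop}(i), the distance $d(u,v)$ has the same value $h(p,q)$ for all adjacent vertices $u,v$ sufficiently close to $p,q$, respectively. The function $h$ is locally constant on the set of adjacent pairs, and satisfies $h(p,q)+h(q,p)=1$. By Proposition~\ref{prop}(ii), it takes only the values $0$ and $1$ on pairs close to a common end. As the adjacent pairs together with the diagonal form a compact set, $h$ is bounded.

A \emph{route} is a finite sequence $p_0,\dots,p_k$ in $K$ whose consecutive terms are adjacent. Its \emph{weight} is $\sum_ih(p_i,p_{i+1})$. Every non-trivial closed route has weight at least $1$, by Proposition~\ref{prop}(i) for a set $X$ that puts its distinct points in distinct classes. Any two points are joined by a route, since every end is adjacent to a vertex. Deleting a closed subroute does not increase the weight of a route. Nor does replacing the subroute between two adjacent terms $p_i,p_j$ by a single step, because that subroute has weight at least $1-h(p_j,p_i)=h(p_i,p_j)$. By Lemma~\ref{lem:basic}(i), a route that cannot be shortened in these ways has at most $2\alpha$ terms. So the least weight $\hat d(p,q)$ of a route from $p$ to $q$ exists and is attained by a route with at most $2\alpha$ terms. In particular, $\hat d$ is bounded.

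Moreover, $\hat d$ is lower semicontinuous. Indeed, given routes with at most $2\alpha$ terms, pass to a subsequence on which they have equal length and converge term by term. A step whose two limits differ eventually has the weight of the limit step. A step whose limits coincide converges to an end, so it eventually has non-negative weight. Omitting the steps of the second kind gives a limit route whose weight is eventually at most that of the given routes.

Define an order on $K\times\Z$ by
\[
(p,i)\le(q,j)\quad\Longleftrightarrow\quad\hat d(p,q)\le j-i .
\]
It is transitive by the triangle inequality, antisymmetric because non-trivial closed routes have positive weight, and closed by lower semicontinuity. It is invariant under the shift $\sigma(p,i)=(p,i+1)$, and $a<\sigma a$ for all $a$. As $\hat d$ is bounded, it satisfies the compactness hypothesis of Lemma~\ref{lem:limit}.

Next we cover a non-empty finite set $F\subseteq U$. Put $c(u,v)=d(u,v)$ for distinct $u,v\in F$, and $c(u,u)=1$. By Egerv\'ary's theorem on the assignment problem~\cite[Chapter~17]{Sch}, there are a permutation $\tau$ of $F$ and integers $a_u,b_u$ with $a_u+b_v\le c(u,v)$ for all $u,v\in F$ and
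\[
\sum_{u\in F}c(u,\tau u)=\sum_{u\in F}(a_u+b_u).
\]
Each term on the right is at most $1$. For adjacent $u$ and $v$, the two terms add up to at most $d(u,v)+d(v,u)=1$. So the vertices whose term is positive are independent, and the sum is at most $\alpha(D[U])$. Every vertex lies on a cycle of weight $1$. The cycles of $\tau$ therefore yield non-trivial closed walks in $D$ that cover $F$ and have total weight at most $\alpha(D[U])$.

Apply this to the sets $F=U\cap X_n$. After passing to a subsequence, we may assume that we always get $m$ closed walks with the same positive weights $k_1,\dots,k_m$. Repeat the $i$th walk periodically in both directions, as $\dots v_{-1}v_0v_1\dots$, and put $t_0=0$ and $t_{j+1}=t_j+w(v_jv_{j+1})$ for all $j\in\Z$. Since $\hat d(u,v)\le w(uv)$ for every edge $uv$, the points $(v_j,t_j)$ form a strictly increasing sequence. They make up a chain $W^i_n$ that is invariant under $\sigma^{k_i}$. Pass to a further subsequence on which each $W^i_n$ converges to some $W^i$.

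Call $W\subseteq K\times\Z$ a \emph{winding of period} $k\ge1$ if it is a non-empty closed chain with $\sigma^kW=W$ whose consecutive elements project to pairs in $\overline E$. The set $W^i_n$ is determined by its non-empty intersection with the compact set $K\times\{0,\dots,k_i-1\}$. So by Lemma~\ref{lem:limit}, $W^i$ is a winding of period $k_i$, and the projections of the $W^i$ cover $U$. As $\hat d$ is bounded, a winding $W$ of period $k$ is the union of the $\sigma^k$-translates of the compact set $W\cap[a,\sigma^ka]$, for any $a\in W$.

Suppose that a winding $W$ of period $k$ contains $a$ and $\sigma^ja$ with $0<j<k$. Then the $\sigma^j$-translates of $W\cap[a,\sigma^ja]$ form a winding of period $j$, and the $\sigma^{k-j}$-translates of $W\cap[\sigma^ja,\sigma^ka]$ form a winding of period $k-j$. Together they have the same projection as $W$. Replace $W$ by these two windings, and repeat as long as possible. The sum of the periods does not change. So we end with at most $\alpha(D[U])$ windings, none of which can be split, whose projections cover $U$.

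Let $W$ be one of them, of period $k$, and let $L=W\cap[a,\sigma^ka]$ for some $a\in W$. Two points of $W$ with the same projection differ by a power of $\sigma^k$. So the projection is injective on $L$, except that it identifies $a$ with $\sigma^ka$. If $|L|>2$, then Lemma~\ref{lem:chain} gives a circle that contains the projection of $W$. Otherwise this projection is a single point. We discard it if it is an end, and take a finite cycle through it if it is a vertex. The resulting circles cover $U$, and there are at most $\alpha(D[U])$ of them.
\end{proof}

\end{document}
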